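# Families of $G$-constellations on crepant resolutions: beyond the intersection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G\subset SL_n(\mathbb C)$ be finite and let $Y$ be a projective crepant resolution of $\mathbb C^n/G$. We characterize the graded families on $Y$ that induce a derived McKay equivalence by their Ext groups up to a degree determined by the ages in $G$. For a self-dual representation, a family of $G$-constellations induces an equivalence exactly when its members have only scalar endomorphisms. For a smooth crepant moduli space, the bound $n+1$ of Bridgeland, King and Reid can be raised to $n+2$.

## 1. Introduction

Let $V=\mathbb C^n$, let $G\subset SL(V)$ be finite, and let $\pi:Y\to X=V/G$ be a projective crepant resolution. The derived McKay conjecture predicts that $Y$ is derived equivalent to $\mathcal X=[V/G]$ [Re]. It holds for $n\le3$ [BKR], for symplectic groups [BK] and for abelian groups [Ka]. In dimension three, Yamagishi [Ya], extending [CI], proved that every such $Y$ is a moduli space of stable $G$-constellations. The equivalence is then given by the universal family.

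This paper asks which families give an equivalence in higher dimensions. It does not prove the derived McKay conjecture, and it does not construct a suitable family on a general $Y$. The result is a necessary and sufficient criterion, valid for all $G$ and $n$.

Put
$$d(G)=\max_{g\in G}\big(\operatorname{age}(g)-\operatorname{age}(g^{-1})\big).$$
A *natural kernel* is a $\mathbb C^*$-equivariant family $\{F_y\}_{y\in Y}$ of complexes on $\mathcal X$ extending the family of free orbits (Definition 2.1).

**Theorem 1.1** (= Theorem 4.1). *A natural kernel induces an equivalence $D(Y)\to D(\mathcal X)$ if and only if*

*(a) $\dim\operatorname{Ext}^i_{\mathcal X}(F_y,F_y)\le\binom ni$ for all $y$ and all $i\le d(G)/2$, and*

*(b) $\operatorname{Ext}^i_{\mathcal X}(F_y,F_{y'})=0$ for all $y\ne y'$ and all $i<d(G)/2$.*

When $d(G)$ is even, no orthogonality is required in degree $d(G)/2$. The first two cases are as follows.

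**Corollary 1.2.** *Suppose that $V\cong V^*$ as a representation of $G$, for instance that $G$ is orthogonal or symplectic. A natural family of $G$-constellations on $Y$ induces a derived equivalence if and only if $\operatorname{End}(F_y)=\mathbb C$ for every $y\in Y$.*

**Corollary 1.3.** *Let $\theta$ be generic, and suppose that a connected component $Y$ of the moduli scheme $\mathcal M_\theta$ is a crepant resolution of $X$. If $\dim Y\times_XY\le n+2$, in particular if $d(G)\le2$, then the universal family induces a derived equivalence.*

The closest earlier results are those of Bridgeland–King–Reid [BKR] and Logvinenko [Lo]. The former assumes $\dim Y\times_XY\le n+1$. It also proves smoothness and crepancy, which we assume. The latter treats families that need not come from a stability condition, but requires distinct members to be orthogonal in degree zero. The condition in Corollary 1.2 involves one member at a time, so it can be checked on an open cover of $Y$.

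As in those papers, we compare the composite of the functor and its adjoint with the diagonal, using the intersection theorem. Crepancy makes the diagonal a direct summand of this composite. This splitting is the geometric form of an idea familiar from separable equivalences of symmetric algebras [Li] and from orbifold equivalence [CR]. When $d(G)$ is odd, the intersection theorem kills the complementary summand $N$, as in [BKR, BM].

When $d(G)$ is even, that argument shows only that $N$ is a shifted sheaf whose support misses the diagonal. We then use the functoriality of categorical traces [BN, KP], twisted by the scaling action. Together with Batyrev's theorem, it forces the Hilbert series of $N$ to vanish (Proposition 3.3), and hence $N=0$.

Section 2 collects the tools. Section 3 studies $N$ and gives examples. Section 4 proves the main result. Symbols are listed in the appendix.

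**Conventions and notation.** We work over $\mathbb C$, and points are closed points. The bounded derived category of coherent sheaves on $Z$ is $D(Z)$, and all functors are derived. A Fourier–Mukai functor and its kernel have the same name. Composition of functors means convolution of kernels, and $1$ is the structure sheaf of the diagonal. We put $\binom ni=0$ for $i<0$. If $g$ has eigenvalues $e^{2\pi\sqrt{-1}a_j}$ with $0\le a_j<1$, then $\operatorname{age}(g)=\sum_ja_j$. The number of conjugacy classes of $G$ is $s$.

## 2. Families on a crepant resolution

### 2.1 Natural kernels

Let $U\subset X$ be the locus of free orbits. Its complement has codimension at least two, and both $Y\to X$ and $\mathcal X\to X$ are isomorphisms over $U$.

Since $X$ is $\mathbb Q$-factorial, $Y$ has an ample line bundle $L=\mathcal O_Y(-E)$ with $E$ exceptional. The scaling action of the connected group $\mathbb C^*$ on $X$ fixes each of the finitely many crepant exceptional valuations. It therefore lifts to $Y=\operatorname{Proj}\bigoplus_mH^0(L^m)$ and to $L$.

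**Definition 2.1.** A *natural kernel* is an object $\Phi$ of the $\mathbb C^*$-equivariant bounded derived category of $Y\times\mathcal X$ such that

- its cohomology is supported on $Y\times_X\mathcal X$, and
- its restriction to $U\times U$ is a line bundle on the diagonal.

We write $F_y=\Phi(\mathcal O_y)$. This complex has finite-length cohomology. If $\Phi$ is a sheaf flat over $Y$, we call it a *natural family of $G$-constellations*.

In the flat case $H^0(F_y)$ is the regular representation for all $y$, since this holds over $U$. Thus each $F_y$ is a $G$-constellation. The universal family on a fine moduli space is $\mathbb C^*$-equivariant once its invariant summand is normalized to be trivial. It is therefore natural whenever that moduli space is a crepant resolution.

### 2.2 Two consequences of the cohomological McKay correspondence

We use the following formulas for Hodge–Deligne polynomials, due to Batyrev [Ba] and Denef–Loeser [DL]:
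$$E(Y)=\sum_{[g]\subset G}(uv)^{n-\operatorname{age}(g)},\qquad E(\pi^{-1}(x))=\sum_{[g]\subset H}(uv)^{\operatorname{age}(g)}. \tag{2.1}$$
Here $H$ is the stabilizer of a point of $V$ over $x$, and the sums run over conjugacy classes.

**Lemma 2.2.** *We have $\dim Y\times_XY\le n+d(G)$.*

*Proof.* The stratum of $X$ with stabilizer $H$ has dimension $\dim V^H$. By (2.1), the fibres over it have dimension $\operatorname{age}(g)$ for some $g\in H$. The part of $Y\times_XY$ over this stratum thus has dimension at most
$$\dim V^g+2\operatorname{age}(g)=n+\operatorname{age}(g)-\operatorname{age}(g^{-1}).\qquad\square$$

**Lemma 2.3.** *The fixed locus $Y^{\mathbb C^*}$ is smooth and projective, and its Betti numbers add up to $s$.*

*Proof.* The fixed locus is smooth because $Y$ is smooth. It is projective because it is closed in $\pi^{-1}(0)$. Every point of $Y$ has a limit as $t\to0$. By the Białynicki-Birula decomposition, $Y$ is therefore a disjoint union of affine space bundles, of ranks $c_j$, over the components $Z_j$ of the fixed locus. Hence
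$$E(Y)=\sum_j(uv)^{c_j}\sum_{p,q}(-1)^{p+q}h^{p,q}(Z_j)\,u^pv^q.$$
The sign of a term depends only on its total degree, so there is no cancellation. Comparison with (2.1) gives $\sum_{j,p,q}h^{p,q}(Z_j)=s$. $\square$

### 2.3 Short complexes

**Theorem 2.4** (see [PS], [Ro], [BM, §5]). *Let $C$ be a complex of finite free modules over a regular local ring, concentrated in degrees $[b-\ell,b]$. Suppose that its cohomology is supported in codimension at least $c$.*

*(1) If $\ell<c$, then $C$ is exact.*

*(2) If $\ell=c$, then $H^i(C)=0$ for $i\ne b$.*

These are consequences of the intersection theorem and the acyclicity lemma. We apply them to minimal free models. Such a model is nonzero exactly in the degrees where the derived fibre has cohomology.

### 2.4 Twisted traces

In this subsection, spaces are smooth separated varieties, or their quotient stacks by finite groups, with a $\mathbb C^*$-action. For a kernel $A$ on $Z\times Z$ put
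$$\operatorname{Tr}(A)=R\Gamma(Z,\Delta^*A).$$
This is the trace of the corresponding endofunctor of the quasi-coherent derived category. We regard it as a graded vector space. It has natural cyclic isomorphisms $\operatorname{Tr}(AB)\cong\operatorname{Tr}(BA)$.

Fix $t\in\mathbb C^*$, and let $\tau$ denote pullback by $t$ on any of these spaces. Put $H_t(Z)=\operatorname{Tr}(\tau)$. An equivariant kernel $B$ comes with an isomorphism $B\tau\cong\tau B$, which gives
$$r_B:\operatorname{Tr}(AB\tau)\cong\operatorname{Tr}(A\tau B)\cong\operatorname{Tr}(BA\tau).$$
For a morphism $\alpha:A\to A'$, we write $\alpha$ also for the induced map $\operatorname{Tr}(A\tau)\to\operatorname{Tr}(A'\tau)$. We use three standard properties of traces [BN, KP].

**(T1)** The map $r_B$ is natural in $A$ and in equivariant morphisms of $B$. Moreover $r_1=\mathrm{id}$. If $A$ and $B$ are both equivariant, then $r_A\circ r_B=r_{AB}$ as automorphisms of $\operatorname{Tr}(AB\tau)$.

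**(T2)** Let $B$ be an equivariant functor from $Z$ to $Z'$ with a continuous right adjoint $B^R$. It induces a map
$$B_*:H_t(Z)\xrightarrow{\text{unit}}\operatorname{Tr}(B^RB\tau)\xrightarrow{r_B}\operatorname{Tr}(BB^R\tau)\xrightarrow{\text{counit}}H_t(Z').$$
These maps are compatible with composition.

**(T3)** An equivariant perfect complex $P$ has a Chern character $\operatorname{ch}_t(P)\in H_t(Z)$. It is additive, and $B_*\operatorname{ch}_t(P)=\operatorname{ch}_t(B(P))$. On a point it is the supertrace of $\tau$.

**Lemma 2.5.** *If $t$ has infinite order, then $\dim H_t(\mathcal X)=s$ and $\dim H_t(Y)\le s$.*

*Proof.* The graph of $t$ in $V\times V$ meets the graph of each $g\in G$ transversally, and only at the origin. So $H_t(\mathcal X)$ is the space of conjugation invariants in $\bigoplus_{g\in G}\mathbb C$, which has dimension $s$.

On $Y\times Y$, the graph of $t$ meets the diagonal cleanly along $Z=Y^{\mathbb C^*}$, with excess bundle $T_Z$. The $p$-th Tor sheaf of this intersection is $\Omega^p_Z$. The hypercohomology spectral sequence and Lemma 2.3 give $\dim H_t(Y)\le\sum h^{p,q}(Z)=s$. $\square$

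## 3. The complement of the diagonal

Throughout this section $\Phi$ is a natural kernel.

### 3.1 The splitting

The support of $\Phi$ is proper over both factors. By Grothendieck duality, $\Phi$ has left and right adjoints with kernels
$$\Phi^\vee\otimes\omega_{\mathcal X}[n]\quad\text{and}\quad\Phi^\vee\otimes\omega_Y[n].$$
The units and counits are equivariant morphisms of kernels; see [AL] for adjunctions of kernels with proper support. The volume form of $V$ trivializes both canonical bundles, with the same $\mathbb C^*$-weight. The two adjoints are therefore a single equivariant kernel $\Psi$. We write
$$\eta:1\to\Phi\Psi,\qquad\epsilon:\Psi\Phi\to1$$
for the adjunction $\Psi\dashv\Phi$, and
$$\eta':1\to\Psi\Phi,\qquad\epsilon':\Phi\Psi\to1$$
for the adjunction $\Phi\dashv\Psi$.

**Lemma 3.1.** *After rescaling the second adjunction, $\epsilon\eta'=\mathrm{id}$ and $\epsilon'\eta=\mathrm{id}$. In particular*
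$$\Psi\Phi\cong1\oplus N$$
*for an equivariant object $N\in D(Y\times Y)$ supported on $Y\times_XY$. The functor $\Phi$ is an equivalence if and only if $N=0$.*

*Proof.* Both composites are degree-zero endomorphisms of a diagonal, so they are elements of $\mathbb C[V]^G$. All the kernels involved are supported on fibre products over $X$. Their convolutions and adjunctions therefore restrict to $U$.

Over $U$, the functor $\Phi$ is an equivalence. Hence $c=\epsilon\eta'$ has no zero on $U$. As the complement of $U$ has codimension at least two, $c$ is a nonzero constant. Replace $(\eta',\epsilon')$ by $(c^{-1}\eta',c\epsilon')$. Then $\epsilon\eta'=\mathrm{id}$. Over $U$, the triangle identities now give $\epsilon'=\eta^{-1}$. The function $\epsilon'\eta$ thus equals $1$ on $U$, and hence everywhere.

If $\Phi$ is an equivalence, then $N(\mathcal O_y)=0$ for every $y$, so $N=0$. Conversely, suppose that $N=0$, and write $\Phi\Psi=1\oplus M$. Since $\epsilon$ is invertible, so is $\Psi\eta$, and therefore $\Psi M=0$. But $M$ is a direct summand of $\Phi\Psi M$. Hence $M=0$, and $\Phi$ is an equivalence. $\square$

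Write $N(y,y')$ for the derived fibre of $N$ at $(y,y')$.

**Lemma 3.2.** *For all $i$, $y$ and $y'$,*
$$\dim H^{-i}(N(y,y'))=\dim\operatorname{Ext}^i(F_y,F_{y'})-\delta_{y,y'}\binom ni=\dim H^{-(n-i)}(N(y',y)).$$

*Proof.* The dual of the fibre of $\Psi\Phi$ at $(y,y')$ is
$$R\operatorname{Hom}(\Psi\Phi\mathcal O_y,\mathcal O_{y'})=R\operatorname{Hom}(F_y,F_{y'}).$$
The fibre of the diagonal has dimension $\delta_{y,y'}\binom ni$ in degree $-i$. This proves the first equality. The second is Serre duality for complexes with finite-length cohomology on $\mathcal X$. $\square$

### 3.2 When $N$ misses the diagonal

For $m\in\mathbb Z$ put
$$P_m=R\Gamma\big(Y\times Y,\ N\otimes(L^m\boxtimes L^m)\big).$$
Its cohomology groups are finitely generated graded modules over $\mathbb C[X]$, acting through the second factor, because the support of $N$ is proper over $X$.

**Proposition 3.3.** *Suppose that the support of $N$ does not meet the diagonal. Then, for every $m$, the alternating sum of the Hilbert series of the modules $H^i(P_m)$ is zero.*

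*Proof.* Let $t$ have infinite order.

*Step 1: $\operatorname{Tr}(N\tau)=0$.* Up to replacing $t$ by its inverse, the complex $\Delta^*(N\tau)$ is supported on
$$W=\{y\in Y\mid(ty,y)\in\operatorname{Supp}N\}.$$
A point of $W$ satisfies $t\pi(y)=\pi(y)$, so $\pi(y)=0$. Thus $W$ is projective. It is also $\mathbb C^*$-invariant, since $N$ is equivariant. If $W$ were nonempty, it would contain a fixed point $y$. Then $(y,y)$ would lie in $\operatorname{Supp}N$, contrary to the hypothesis. So $W$ is empty.

*Step 2: $\Phi_*\Psi_*=\mathrm{id}$ on $H_t(\mathcal X)$.* The endomorphism $\eta'\epsilon$ of $\Psi\Phi=1\oplus N$ is the projection onto the first summand. By Step 1 it acts as the identity on $\operatorname{Tr}(\Psi\Phi\tau)$. Using (T2), (T1) and Lemma 3.1, we get
$$\begin{aligned}
\Phi_*\Psi_*&=(\epsilon'\circ r_\Phi\circ\eta')\circ(\epsilon\circ r_\Psi\circ\eta)\\
&=\epsilon'\circ r_{\Phi\Psi}\circ\eta\\
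&=\epsilon'\circ\eta\circ r_1=\mathrm{id}.
\end{aligned}$$
The third equality is the naturality of $r$ for the equivariant morphism $\eta$.

*Step 3: $\Psi_*\Phi_*=\mathrm{id}$ on $H_t(Y)$.* By Step 2, $\Psi_*$ is injective. By Lemma 2.5 it is then bijective, and its inverse is $\Phi_*$.

*Step 4: the Hilbert series.* By (T3) and Step 3,
$$\operatorname{ch}_t(L^m)=\operatorname{ch}_t(\Psi\Phi L^m)=\operatorname{ch}_t(L^m)+\operatorname{ch}_t(N(L^m)).$$
Hence $\operatorname{ch}_t(N(L^m))=0$.

Choose homogeneous generators of $\mathbb C[X]$, of positive degrees $w_1,\dots,w_e$. They define a proper equivariant morphism $f:Y\to\mathbb A^e$. Apply the functor $f_*(L^m\otimes-)$, and then restrict to the origin. Both functors preserve perfect complexes, so (T2) and (T3) apply to them. The first sends $N(L^m)$ to $P_m$. It follows that the supertrace of $\tau$ on
$$P_m\otimes_{\mathbb C[\mathbb A^e]}\mathbb C$$
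is zero.

This supertrace is the value at $t^{\pm1}$ of a Laurent polynomial $q$ that does not depend on $t$. Since $t$ was any element of infinite order, $q=0$. Finally, a finite graded free resolution of $P_m$ shows that its alternating Hilbert series is $q(z)/\prod_j(1-z^{w_j})$. $\square$

### 3.3 Examples

**The invariant $d(G)$.** If $V$ is self-dual, then $g$ and $g^{-1}$ have the same eigenvalues, so $d(G)=0$. For $n\ge2$ we always have $d(G)\le n-2$, because a nontrivial element has age at least one. The invariant is additive for products and does not increase on passing to a subgroup. So $d(G)\le2$ whenever $V$ is the sum of a self-dual representation and either two three-dimensional representations of determinant one, or one four-dimensional representation of determinant one. There is no restriction on $n$.

**Abelian groups.** Let $G$ be abelian, let $V$ be self-dual, and consider a torus-equivariant natural family of $G$-constellations. A $G$-equivariant linear endomorphism of $F_y$ is given by one scalar for each character. It commutes with $\mathbb C[V]$ exactly when the scalars agree along every nonzero arrow of the McKay quiver. Thus $\dim\operatorname{End}(F_y)$ is the number of connected components of the graph of nonzero arrows.

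This number is upper semicontinuous, and every nonempty closed torus-invariant subset of $Y$ contains a fixed point. By Corollary 1.2, the family gives an equivalence exactly when the graph is connected at each torus-fixed point.

**Type $A_{r-1}$.** Here the criterion recovers a familiar count. Let $E_0,\dots,E_r$ be the torus-invariant curves on the minimal resolution, numbered so that
$$\operatorname{div}(xy)=\sum_jE_j,\qquad\operatorname{div}(x^r)=\sum_jjE_j.$$
Choose subsets $S_j\subset\mathbb Z/r$ with $|S_j|=j$. They define a family in which the arrow $x:a\to a+1$ vanishes on those $E_j$ with $a\in S_j$. The opposite arrow $y$ vanishes on the remaining $E_j$.

At $E_j\cap E_{j+1}$, both arrows vanish exactly when $a$ lies in the symmetric difference of $S_j$ and $S_{j+1}$. The graph is therefore connected there if and only if $S_j\subset S_{j+1}$. The families giving an equivalence correspond to the $r!$ full flags of subsets, as do the Weyl chambers of stability parameters.

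## 4. Proof of the main result

By Lemma 2.2, Theorem 1.1 is the case $d=d(G)$ of the following statement.

**Theorem 4.1.** *Let $d$ be an integer with $\dim Y\times_XY\le n+d$. A natural kernel $\Phi$ induces an equivalence $D(Y)\to D(\mathcal X)$ if and only if*

*(a) $\dim\operatorname{Ext}^i(F_y,F_y)\le\binom ni$ for all $y$ and all $i\le d/2$, and*

*(b) $\operatorname{Ext}^i(F_y,F_{y'})=0$ for all $y\ne y'$ and all $i<d/2$.*

*Proof.* An equivalence preserves the Ext groups of skyscraper sheaves, so the conditions are necessary.

Assume (a) and (b). By Lemma 3.1 it suffices to prove that $N=0$. The support of $N$ has codimension at least $n-d$ in $Y\times Y$.

Suppose first that $d=2k-1$. By Lemma 3.2, $H^{-i}(N(y,y'))$ vanishes for $i\le k-1$ and for $i\ge n-k+1$. At every point, $N$ therefore has a free model of length at most $n-2k<n-d$. Theorem 2.4(1) gives $N=0$.

Now suppose that $d=2k$. Lemma 3.2 shows that $N$ has local free models in degrees $[-(n-k),-k]$. This interval has length $n-d$. By Theorem 2.4(2),
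$$N\cong\mathcal N[k]$$
for a coherent sheaf $\mathcal N$.

At a point of the diagonal, condition (a) also covers $i=k$. There, $N$ has a free model in degrees $[-(n-k-1),-k-1]$, so it vanishes by Theorem 2.4(1). The support of $N$ thus misses the diagonal, and Proposition 3.3 applies.

The variety $Y\times Y$ is projective over the affine variety $X\times X$, and $L\boxtimes L$ is ample. For $m\gg0$, the sheaf $\mathcal N\otimes(L^m\boxtimes L^m)$ is therefore globally generated and has no higher cohomology. Then $P_m$ is its module of sections, placed in degree $-k$. By Proposition 3.3 this module has zero Hilbert series, so it is zero. Global generation gives $\mathcal N=0$. $\square$

*Proof of Corollary 1.2.* Take $d=d(G)=0$. The $F_y$ are sheaves, so all negative Ext groups vanish. Condition (b) is then automatic, and (a) says that $\operatorname{End}(F_y)=\mathbb C$. $\square$

*Proof of Corollary 1.3.* Take $d=2$. Negative Ext groups again vanish. Stability gives $\operatorname{End}(F_y)=\mathbb C$, and $\operatorname{Hom}(F_y,F_{y'})=0$ for $y\ne y'$. The group $\operatorname{Ext}^1(F_y,F_y)$ is the tangent space of $\mathcal M_\theta$ at $y$. It has dimension $n$, because $Y$ is a smooth connected component of that scheme. Thus (a) and (b) hold. $\square$

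**Remark 4.2.** For $d$ odd, the argument does not remove the last orthogonality condition in (b). Without that condition, $N$ still misses the diagonal, but it may have two cohomology sheaves whose Hilbert series cancel. We do not know whether this can happen.

## Appendix. List of symbols

| Symbol | Meaning | Section |
|---|---|---|
| $X$, $\mathcal X$ | the quotient $V/G$ and the stack $[V/G]$ | 1 |
| $d(G)$ | the maximum of $\operatorname{age}(g)-\operatorname{age}(g^{-1})$ | 1 |
| $s$ | the number of conjugacy classes of $G$ | 1 |
| $U$ | the locus of free orbits | 2.1 |
| $L$ | an equivariant ample line bundle on $Y$ | 2.1 |
| $\Phi$, $F_y$ | a natural kernel and its fibres | 2.1 |
| $\tau$, $H_t$ | pullback by $t$ and its trace | 2.4 |
| $r_B$ | the isomorphism $\operatorname{Tr}(AB\tau)\to\operatorname{Tr}(BA\tau)$ | 2.4 |
| $\Psi$ | the two-sided adjoint of $\Phi$ | 3.1 |
| $N$ | the complement of $1$ in $\Psi\Phi$ | 3.1 |
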